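\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\wC}{\widetilde{\mathbf{C}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ERf}{\mathcal{E}^{\R,f}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Dbt}{\mathcal{D}b^t}
\newcommand{\shk}{\mathcal{K}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\DC}{\mathrm{D}}
\newcommand{\BDC}{\mathrm{D}^b}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\renewcommand{\hom}{\operatorname{\mathcal{H}om}}
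\newcommand{\Rhom}{\operatorname{R\mathcal{H}om}}
\newcommand{\Rihom}{\operatorname{R\mathcal{IH}om}}
\newcommand{\tmu}{T\text{-}\mu hom}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\colon}
\newcommand{\Tnz}{\dot T^*}
\newcommand{\acirc}{\overset{a}{\circ}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A de Rham resolution for tempered microlocalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex manifold of dimension $n\geq1$. Guillermou proved that the microlocalization $\mu_X\O^t_X$ of the tempered holomorphic functions lifts, outside the zero section, to the derived category of modules over the tempered microlocal operators. He left open whether it is concentrated in one degree there.

We represent $\mu_X\O^t_X$ on the whole cotangent bundle by a canonical complex of $2n+1$ modules. This complex computes the tempered microlocalization of constructible sheaves without further resolution. We also answer the question: at every point outside the zero section, $\mu_X\O^t_X$ has cohomology exactly in the degrees $-n,\ldots,n-1$, and none of its proper truncations splits off.
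\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a complex manifold of dimension $n\geq 1$, $\pi\cl T^*X\to X$ its cotangent bundle and $\Tnz X$ the complement of the zero section. Kashiwara, Schapira, Ivorra and Waschkies~\cite{KSIW06} attach to a complex of ind-sheaves $G$ on $X$ a complex of ind-sheaves $\mu_XG$ on $T^*X$, in such a way that
$$
\mu hom(F,G)\simeq\Rhom(\pi^{-1}F,\mu_XG).
$$
They show that $\mu_X\O_X$ has only one cohomology object over $\Tnz X$, in degree $-n$. The microlocal operators, which at first only act in the derived category, therefore make it a module, and every $\mu hom(F,\O_X)$ becomes a complex of modules.

Replacing $\O_X$ by the complex $\O^t_X$ of tempered holomorphic functions gives Andronikof's functor~\cite{A94}
$$
\tmu(F,\O_X)=\Rhom(\pi^{-1}F,\mu_X\O^t_X).
$$
Its cohomology sheaves are modules over the ring $\ERf_X$ of tempered microlocal operators (see~\cite{A94,P13}), which contains the microdifferential operators of finite order. The strongest result we know at the level of complexes is Theorem~1.1 of Guillermou~\cite{G11}: over $\Tnz X$, the object $\mu_X\O^t_X$, with its action, comes from an object of $\DC(\beta\ERf_X)$. Here $\beta$ is the functor from sheaves to ind-sheaves of~\cite{KS01}. Guillermou's object is obtained from a dg-module by a derived extension of scalars. This would be unnecessary if $\mu_X\O^t_X$ were concentrated in one degree over $\Tnz X$, a question left open in~\cite[\S9.1]{W02} and in~\cite{G11}.

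\medskip

In this paper we extend Guillermou's theorem across the zero section, with an explicit bounded complex of modules, and we find all the degrees in which $\mu_X\O^t_X$ has cohomology.

For the first purpose we add real parameters. Let $Y$ be a second copy of $X$, viewed as a real manifold. We microlocalize complexes on $X\times Y$ in the variable of $X$ only, and then take the part supported over the diagonal. This gives a functor $\Psi$ which sends the inverse image of $\O^t_X$ to $\mu_X\O^t_X$, up to a shift. Now this inverse image is resolved by a de Rham complex along $Y$, whose coefficients are tempered distributions, holomorphic along $X$. We prove that $\Psi$ sends each term of this resolution to an object concentrated in one degree, on all of $T^*X$. As in~\cite{KSIW06}, the reason is a vanishing theorem for the difference of two convex sets. Hence each term is a true module, and an argument with filtered complexes shows that the differentials are linear.

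For the second purpose we use that $\O^t_X$, unlike the ind-sheaf $\O_X$, is a limit of $\R$-constructible complexes. Kashiwara and Schapira deduced from this that $\O^t_X$ itself is not concentrated in degree $0$ when $n>1$ \cite[Remark~6.1]{KS99}. We show that a microlocal class along a submanifold, if it comes from a low enough truncation of $\mu_X\O^t_X$, vanishes outside a nowhere dense subanalytic set. Then we exhibit classes with larger support.

Here are the results. We denote by $G_{(p)}=G\otimes\beta\C_{\{p\}}$ the germ of an ind-sheaf $G$ at a point $p$.

\begin{theorem}\label{thm:main}
There is a canonical complex of $\beta\ERf_X$-modules on the whole of $T^*X$,
$$
\O^\mu_X\;=\;\bigl(0\to\shm^{-n}\to\cdots\to\shm^{n}\to0\bigr),
$$
with the following properties.

(i) Its image in $\BDC(\I(\C_{T^*X}))$ is isomorphic to $\mu_X\O^t_X$, compatibly with the actions of $\beta\ERf_X$.

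(ii) For $F\in\DC^-(\I(\C_X))$, the object $\Rhom(\pi^{-1}F,\O^\mu_X)$ of $\DC^+(\ERf_X)$ is isomorphic in $\DC^+(\C_{T^*X})$ to $\tmu(F,\O_X)$, compatibly with the actions of $\ERf_X$.

(iii) The functors $A\mapsto\hom(\pi^{-1}A,\shm^j)$ are exact on $\R$-constructible sheaves. For such a sheaf $A$, the complex of $\ERf_X$-modules $\hom(\pi^{-1}A,\O^\mu_X)$ represents $\tmu(A,\O_X)$.
\end{theorem}

\begin{theorem}\label{thm:amplitude}
(i) For $p\in\Tnz X$, the germ $H^j(\mu_X\O^t_X)_{(p)}$ is non-zero if and only if $-n\leq j\leq n-1$. For $p$ in the zero section, it is non-zero if and only if $0\leq j\leq n-1$.

(ii) For $-n\leq j\leq n-2$, the morphism $\tau_{\leq j}\mu_X\O^t_X\to\mu_X\O^t_X$ has no left inverse over any non-empty open subset of $\Tnz X$.
\end{theorem}

Parts (i) and (ii) of Theorem~\ref{thm:main}, restricted to $\Tnz X$, contain the statement of~\cite{G11}. We do not compare the two lifts inside $\DC(\beta\ERf_X)$. Theorem~\ref{thm:amplitude} shows that the concentration fails in every dimension, even on a curve, and that the direct sum of the cohomology objects cannot serve as a lift.

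\section{Notations}
We follow~\cite{KS90} for sheaves and~\cite{KS01} for ind-sheaves. For a real analytic manifold $M$ we write $\DC(M)$ for the bounded derived category of sheaves of $\C$-vector spaces on the subanalytic site $M_{sa}$. It is a full subcategory of $\BDC(\I(\C_M))$, stable by the operations used below, and we keep the notations of ind-sheaves. Thus $\alpha$ is the functor to ordinary sheaves, $\beta$ is its left adjoint, and $\Rhom=\alpha\Rihom$. For $Z\subset M$ closed we set $\wC_Z=\beta\C_Z$; this is the inductive limit of the $\C_{\overline W}$, where $W$ runs over the subanalytic open neighborhoods of $Z$. ``Constructible'' means $\R$-constructible and $SS$ denotes the microsupport.

The composition of $K\in\DC(M_1\times M_2)$ and $K'\in\DC(M_2\times M_3)$ is
$$
K\circ K'=Rq_{13!!}(q_{12}^{-1}K\otimes q_{23}^{-1}K').
$$
If $M_2$ is a cotangent bundle, $K\acirc K'$ is the same composition twisted by the antipodal map of $M_2$. We reserve the sign $\circ$ for kernels, and compose morphisms by juxtaposition. In tensor products we often omit the inverse image by a projection.

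We identify a complex covector $\zeta$ with the real covector $\operatorname{Re}\langle\zeta,\cdot\rangle$. The diagonal of $X\times X$ is $\Delta$, and $T^*_\Delta(X\times X)$ is identified with $T^*X$ through the first factor. We abbreviate $\mu_X$ to $\mu$ and $\ERf_X$ to $\E$. References to~\cite{G11}, \cite{KS16} and~\cite{KSIW06} use the numbering of the arXiv versions.

\section{Subanalytic sheaves}
In this section we collect the known facts that we need. General references are~\cite{KS01}, \cite{P08} and~\cite[\S1.1]{KSIW06}.

\subsection{Limits and germs}\label{sec:germs}
Every sheaf on $M_{sa}$ is a filtrant inductive limit of constructible sheaves with compact support. Filtrant limits commute with $\otimes$, $f^{-1}$ and $R^kf_{!!}$. They commute with $H^k\Rihom(A,\cdot)$ for $A$ constructible, and with $\Hom(A,\cdot[k])$ if moreover $A$ has compact support. For such an $A$, and $G\in\DC(M)$ concentrated in degrees $\leq j$, any morphism $A\to G$ factors through a constructible complex concentrated in degrees $\leq j$ (see~\cite[\S15.4]{KS06}).

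For $A$ constructible and $H$ a bounded complex of ordinary sheaves we have
\begin{equation}\label{eq:beta}
\begin{split}
\Rhom(A,G)\otimes H&\simeq\Rhom(A,G\otimes\beta H),\\
f^!G\otimes\beta f^{-1}H&\simeq f^!(G\otimes\beta H).
\end{split}
\end{equation}
The functor $G\mapsto G_{(p)}=G\otimes\wC_{\{p\}}$ is exact, and $G=0$ if all its germs vanish. In particular an equality between two morphisms of sheaves on $M_{sa}$ can be checked on germs. By~\eqref{eq:beta} we have $H^k\Rhom(A,G)_p\simeq\Hom(A,G_{(p)}[k])$.

Assume that $\mathcal G\in\DC(T^*X)$ and $G\in\DC(X)$ satisfy $\mathcal G_{(p)}\simeq(\pi^{-1}G)_{(p)}$. Since $\pi$ is a submersion, we obtain, functorially in the constructible complex $A$,
\begin{equation}\label{eq:stalk}
H^k\Rhom(\pi^{-1}A,\mathcal G)_p\simeq H^k\Rhom(A,G)_{\pi(p)}
\simeq\varinjlim_W\Hom(A_W,G[k]),
\end{equation}
where $W$ runs over the subanalytic open neighborhoods of $\pi(p)$.

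\subsection{Filtered complexes}\label{sec:filtered}
Let $\DF(M)$ be the filtered derived category of bounded complexes of sheaves on $M_{sa}$ with a finite decreasing filtration~\cite[\S3.1]{BBD82}. The functors $f^{-1}$, $Rf_{!!}$, $K\otimes\cdot$ and, for a closed embedding, $f^!$ are derived functors of left exact functors. Hence they are defined on $\DF$, and they commute with $\operatorname{gr}^j$ and with forgetting the filtration. The base change and projection morphisms, and the second morphism in~\eqref{eq:beta} for a closed embedding, are derived from morphisms of underived functors. So they are also defined on $\DF$, and they are isomorphisms there because they are so on each $\operatorname{gr}^j$.

We will use Proposition~3.1.8 of~\cite{BBD82}: the stupid filtration gives an equivalence between the category of bounded complexes (with the morphisms of complexes, not taken up to homotopy) and the full subcategory of $\DF(M)$ formed by the objects whose $\operatorname{gr}^j$ is concentrated in degree $j$ for all $j$.

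\subsection{Tempered distributions}\label{sec:distributions}
The sections of $\Dbt_M$ on $U$ are the distributions on $U$ which extend to $M$. This sheaf is quasi-injective: it is acyclic for the functors $f_{!!}$ and $\Hom(A,\cdot)$, for $A$ a constructible sheaf with compact support. It is a module over the tempered $\mathcal C^\infty$ functions, and $\O^t_X$ is the Dolbeault complex with coefficients in either of these two sheaves~\cite{K84,KS96,KS01}.

For a projection $q\cl M\times Y\to M$, the de Rham complex along $Y$ with coefficients in $\Dbt_{M\times Y}$ is a resolution of $q^{-1}\Dbt_M$. This is the case of a projection in~\cite[Theorem~2.5.6]{KS16}, a result which goes back to~\cite{K84}.

\section{Microlocalization functor}
\subsection{The kernel}
We have $\mu F=L\circ F$, for a kernel $L\in\DC(T^*X\times X)$ supported by the graph of $\pi$, and there is a natural morphism $\pi^{-1}F\to\mu F$. Because of this support condition, the constructions below commute with the restriction to open subsets of $X$. For local questions we may therefore take $X=V=\C^n$.

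Let $p=(z_0,\zeta_0)\in T^*V$ and $\ell=\operatorname{Re}\langle\zeta_0,\cdot\rangle$. For small $\eps>0$ we set
$$
\gamma_\eps=\{v\in V;\ \ell(v)\geq\eps|v|\},
\qquad
S_\eps=\gamma_\eps\cap\{\ell<\eps^2\},
$$
and we let $\Lambda_\eps$ be the Verdier dual of $\C_{S_\eps}$. If $\zeta_0=0$, then $\gamma_\eps=S_\eps=\{0\}$ and $\Lambda_\eps=\C_{\{0\}}$. Otherwise
$$
\Lambda_\eps=\C_{\Int\gamma_\eps\cap\{\ell\leq\eps^2\}}[2n].
$$
In both cases the $\Lambda_\eps$ form an inductive system of shifted sheaves as $\eps\to0$. Let $\Lambda\in\DC(V)$ be its limit. We set $L_{(p)}=L\otimes\wC_{\{p\}\times X}$. By Proposition~1.2.8, Corollary~1.2.13 and Remark~1.2.14 of~\cite{KSIW06},
\begin{equation}\label{eq:Lp}
L_{(p)}\simeq\wC_{\{p\}\times X}\otimes d^{-1}\Lambda,
\qquad\text{where } d(z,\zeta,w)=w-z .
\end{equation}
We use the letter $d$ for $w-z$ on any product where these two variables occur. It follows that, for $F\in\DC(V)$,
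\begin{equation}\label{eq:mup}
(\mu F)_{(p)}\simeq(\pi^{-1}G)_{(p)},\qquad\text{with } G=d^{-1}\Lambda\circ F .
\end{equation}
If $\zeta_0=0$, then $G=F$ and the isomorphism is induced by $\pi^{-1}F\to\mu F$.

We also recall from~\cite{A94} (see also~\cite{P13}) that, for $A$ constructible, the complex $\tmu(A,\O_X)$ is conic and satisfies
\begin{equation}\label{eq:tmu}
\supp\tmu(A,\O_X)\subset SS(A),
\qquad
R\pi_!\,\tmu(A,\O_X)\simeq D'A\otimes\O_X,
\end{equation}
where $D'A=\Rhom(A,\C_X)$.

\subsection{Microlocalization with parameters}
From now on $Y$ is the real analytic manifold underlying $X$. We let $q\cl X\times Y\to X$ be the projection and $i\cl T^*X\to T^*X\times Y$ the graph embedding of $\pi$.

\begin{definition}
For $N\in\DC(X\times Y)$ we set $\Psi(N)=i^!(L\circ N)\in\DC(T^*X)$.
\end{definition}

Let $q'\cl T^*X\times Y\to T^*X$ be the projection. Base change gives $L\circ q^!F\simeq q'^!\mu F$, and $q'i=\id$. Hence
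\begin{equation}\label{eq:Psi_mu}
\Psi(q^!F)\simeq\mu F\qquad\text{for }F\in\DC(X).
\end{equation}

\begin{proposition}\label{prop:germ_Psi}
Let $X=V$, $p\in T^*V$ and $N\in\DC(V\times Y)$. There exists $G\in\DC(V)$ such that $\Psi(N)_{(p)}\simeq(\pi^{-1}G)_{(p)}$ and, for any constructible sheaf $A$ with compact support,
$$
\Hom(A,G[k])\simeq\varinjlim_\eps\Hom(\C_{S_\eps}\boxtimes A,N[k]).
$$
The external product is taken in the coordinates $(v,y)=(w-y,y)$, where $(w,y)$ denotes a point of $V\times Y$.
\end{proposition}
\begin{proof}
On $V\times V\times Y$ we consider the projections $a(z,w,y)=(z,y)$ and $b(z,w,y)=(w,y)$. We set $\Phi=Ra_{!!}(d^{-1}\Lambda\otimes b^{-1}N)$ and define $\Phi_\eps$ in the same way from $\Lambda_\eps$. Let $\delta\cl V\to V\times Y$ be the diagonal embedding and $G=\delta^!\Phi$. By~\eqref{eq:Lp},
$$
(L\circ N)\otimes\wC_{\{p\}\times Y}\simeq(\pi\times\id)^{-1}\Phi\otimes\wC_{\{p\}\times Y}.
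$$
Since $\pi$ is a submersion, $i^!(\pi\times\id)^{-1}\simeq\pi^{-1}\delta^!$. Applying $i^!$ and~\eqref{eq:beta} we get the first assertion.

The map $(d,b)$ is an isomorphism onto $V\times(V\times Y)$. Hence the natural morphism
$$
d^{-1}\Lambda_\eps\otimes b^{-1}N\to\Rihom(d^{-1}\C_{S_\eps},b^!N)
$$
is an isomorphism. Indeed this is~\cite[Proposition~3.4.4]{KS90} when $N$ is a constructible sheaf, and the general case follows by filtrant limits and truncations. The map $a$ is proper on the support of this complex, so that adjunction gives
$$
\Hom(\delta_*A,\Phi_\eps[k])\simeq
\Hom\bigl(Rb_!(a^{-1}\delta_*A\otimes d^{-1}\C_{S_\eps}),N[k]\bigr)
=\Hom(\C_{S_\eps}\boxtimes A,N[k]).
$$
The limit over $\eps$ of the left hand side is $\Hom(\delta_*A,\Phi[k])=\Hom(A,G[k])$.
\end{proof}

\section{Resolution}
In this section we build $\O^\mu_X$ as a complex of sheaves of vector spaces.

\begin{definition}
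For $0\leq r\leq2n$ we let $\shn_r$ be the complex on $(X\times Y)_{sa}$ whose term of degree $s$ consists of the forms with coefficients in $\Dbt_{X\times Y}$, of type $(0,s)$ on $X$ and of degree $r$ on $Y$. Its differential is $\bar\partial_X$. With the de Rham differential of $Y$ the $\shn_r$ form a double complex. We denote by $\shn$ its total complex, shifted by $[2n]$. We filter $\shn$ by the subcomplexes $F^j\shn$ of forms of degree $\geq j+n$ on $Y$.
\end{definition}

By section~\ref{sec:distributions}, and since $Y$ is oriented, we have
\begin{equation}\label{eq:N}
q^!\O^t_X\simeq\shn,
\qquad
\operatorname{gr}^j\shn=\shn_{j+n}[n-j].
\end{equation}

The next lemma is a tempered version, with parameters, of the vanishing used in~\cite[Theorem~2.6.1]{KSIW06}. We prove it through the duality with Whitney functions, as in~\cite{KS96}.

\begin{lemma}\label{lem:vanishing}
Let $X=V$. For any constructible sheaf $A$ with compact support on $Y$ and any $k\neq n$, we have $\Hom(\C_{S_\eps}\boxtimes A,\shn_r[k])=0$.
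\end{lemma}
\begin{proof}
The complex $\shn_r$ is a finite sum of copies of $\shn_0$, and $\shn_0$ is unchanged by the substitution $v=w-y$. So we take $r=0$ and use the coordinates $(v,y)$. For $Z\subset V$ bounded, locally closed and subanalytic, let $C(Z,A)$ be the complex $\Hom(\C_Z\boxtimes A,\shn_0)$. It lies in degrees $0,\ldots,n$. By quasi-injectivity it computes $\RHom$, and it is exact in $\C_Z$ and in $A$.

We have to prove $H^kC(S_\eps,A)=0$ for $k<n$. There is an exact sequence $0\to A'\to A_0\to A\to0$, where $A_0$ is a finite sum of sheaves $\C_U$, with $U$ open, bounded and subanalytic. It gives the exact sequence
$$
H^{k-1}C(S_\eps,A')\to H^kC(S_\eps,A)\to H^kC(S_\eps,A_0).
$$
By induction on $k$ we are reduced to $A=\C_U$.

\smallskip

For a bounded subanalytic open subset $U$ of a real vector space, let $E(U)$ be the space of $\mathcal C^\infty$ functions on the vector space which are flat on the complement of $U$. It is the closure of $\mathcal C^\infty_c(U)$ in the space of all $\mathcal C^\infty$ functions. It is a nuclear Fr\'echet space, and its dual is $\Dbt(U)$ by the Hahn--Banach theorem. The functor $\widehat\otimes$ is exact on nuclear Fr\'echet spaces~\cite{Gr55}. In particular $E(U')\widehat\otimes E(U)=E(U'\times U)$, both sides being the closure of $\mathcal C^\infty_c(U')\otimes\mathcal C^\infty_c(U)$.

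Let $K\subset V$ be compact and subanalytic, and let $B\supset K$ be an open ball. The space of Whitney functions on $K$ is $W(K)=E(B)/E(B\setminus K)$. We obtain
\begin{align*}
\Hom(\C_{K\times U},\Dbt)
&=\ker\bigl(\Dbt(B\times U)\to\Dbt((B\setminus K)\times U)\bigr)\\
&=\bigl(W(K)\widehat\otimes E(U)\bigr)'.
\end{align*}
Thus the term of degree $k$ of $C(K,\C_U)$ is the dual of $W^{n,n-k}(K)\widehat\otimes E(U)$, where $W^{n,s}(K)$ denotes the $(n,s)$-forms with coefficients in $W(K)$. Up to sign, the differential is the transpose of $\bar\partial$.

\smallskip

Assume now that $K$ is convex with non-empty interior, or is a point. Let $H(K)$ be the kernel of $\bar\partial$ in $W^{n,0}(K)$. The sequence
$$
0\to H(K)\to W^{n,0}(K)\xrightarrow{\bar\partial}\cdots\xrightarrow{\bar\partial}W^{n,n}(K)\to0
$$
is exact. For a convex compact set this is a theorem of Dufresnoy~\cite{D79}; for a point it is the formal Poincar\'e lemma. The sequence remains exact when we apply $\widehat\otimes E(U)$ and then take duals. Hence $C(K,\C_U)$ has cohomology only in degree $n$, equal to $(H(K)\widehat\otimes E(U))'$. This settles the case $\zeta_0=0$.

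If $\zeta_0\neq0$ we write $S_\eps=K\setminus K'$, with
$$
K=\gamma_\eps\cap\{\ell\leq2\eps^2\},\qquad K'=K\cap\{\ell\geq\eps^2\}.
$$
Both sets are compact and convex with non-empty interior. In view of the exact sequence $0\to C(K',\C_U)\to C(K,\C_U)\to C(S_\eps,\C_U)\to0$, it remains to see that $H^nC(K',\C_U)\to H^nC(K,\C_U)$ is injective. For this it suffices that $H(K)\to H(K')$ have dense image. Let $f\in H(K')$ and $v_0\in\Int K'$. For $0<t<1$ the form $f(v_0+t(v-v_0))$ is holomorphic on a convex neighborhood of $K'$, hence is a limit of polynomial forms in $H(K')$. When $t\to1$ it tends to $f$, uniformly on $K'$ with all derivatives. Since $K'$ is convex, this is convergence in $W^{n,0}(K')$, and the density follows.
\end{proof}

\begin{proposition}\label{prop:concentration}
The complex $\Psi(\shn_r)$ is concentrated in degree $n$ on all of $T^*X$. The same holds for $\Rhom(\pi^{-1}A,\Psi(\shn_r))$, for any constructible sheaf $A$ on $X$.
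\end{proposition}
\begin{proof}
We may assume $X=V$. We fix $p$ and let $G$ be given by Proposition~\ref{prop:germ_Psi} for $N=\shn_r$. By Lemma~\ref{lem:vanishing}, $\Hom(A,G[k])=0$ for $k\neq n$ when $A$ has compact support. Since $H^kG$ is the sheaf associated with $U\mapsto\Hom(\C_U,G[k])$, the complex $G$ is concentrated in degree $n$, and so is $\Psi(\shn_r)_{(p)}$. The second assertion follows from~\eqref{eq:stalk}.
\end{proof}

For $-n\leq j\leq n$ we set $\shm^j=H^n\Psi(\shn_{j+n})$. By~\eqref{eq:N} and Proposition~\ref{prop:concentration}, the object $\Psi(\shn)\in\DF(T^*X)$ satisfies $\operatorname{gr}^j\Psi(\shn)\simeq\shm^j[-j]$.

\begin{definition}\label{def:Omu}
We let $\O^\mu_X=(\shm^{-n}\to\cdots\to\shm^n)$ be the complex which corresponds to $\Psi(\shn)$ by the equivalence of section~\ref{sec:filtered}. Its differential is induced by the de Rham differential of $Y$.
\end{definition}

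Forgetting the filtration and using~\eqref{eq:Psi_mu} and~\eqref{eq:N}, we obtain
\begin{equation}\label{eq:resolution}
\O^\mu_X\simeq\mu\O^t_X\qquad\text{in }\DC(T^*X).
\end{equation}

\section{Composition of kernels}
In this section we recall how the microlocal operators act, and we check that this action is already defined, and multiplicative, on the kernel $L$. This is what allows us to add parameters.

\subsection{The microlocal action}
For $K\in\DC(X\times X)$ we set
$$
e(K)=\Rhom(\pi_{X\times X}^{-1}\C_\Delta,\mu_{X\times X}K).
$$
This complex of ordinary sheaves is supported by $T^*_\Delta(X\times X)$ and we view it on $T^*X$. The identity of $\C_\Delta$ gives a section $1$ of $e(\C_\Delta)$. The microlocal composition of~\cite[Theorem~2.5.1]{KSIW06} (see also~\cite[\S\S10--12]{G11}) gives functorial morphisms
\begin{gather}
\label{eq:comp}
\mu_{X\times X}K\acirc\mu F\to\mu(K\circ F),\\
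\label{eq:pairing}
e(K)\otimes e(K')\to e(K\circ K'),\qquad P\otimes P'\mapsto P*P',
\end{gather}
with $1*1=1$.

Let $J=\wC_{T^*_\Delta(X\times X)}\otimes\pi_{X\times X}^{-1}\C_\Delta$. Evaluation gives a morphism $\beta e(K)\otimes J\to\mu_{X\times X}K$. The morphism $J\to\C_{T^*_\Delta(X\times X)}$ induces an isomorphism $J\acirc L\simeq L$. Indeed, over the germ at $p$, composing with $J$ amounts to integrating in $\zeta$ over small closed balls centered at $\zeta_0$, and the factor $d^{-1}\Lambda$ in~\eqref{eq:Lp} does not depend on $\zeta$. We obtain the morphism
\begin{equation}\label{eq:action}
\beta e(K)\otimes\mu F\simeq\beta e(K)\otimes(J\acirc\mu F)
\to\mu_{X\times X}K\acirc\mu F\to\mu(K\circ F).
\end{equation}

Now let $\shk=\O^{t(0,n)}_{X\times X}[n]$. Integration of forms defines $m\cl\shk\circ\shk\to\shk$ and $m_\O\cl\shk\circ\O^t_X\to\O^t_X$, and the Dirac current of the diagonal defines $\eta\cl\C_\Delta\to\shk$. The complex $e(\shk)$ is concentrated in degree $0$ by~\cite{A94}. It is the ring $\E$, with product $PP'=e(m)(P*P')$ and unit $e(\eta)(1)$. Its usual action on $\mu\O^t_X$ is~\eqref{eq:action} followed by $\mu(m_\O)$. It is a unital action in the derived category, and it induces the action on $\tmu(F,\O_X)$.

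\subsection{Action on the kernel}
\begin{lemma}\label{lem:theta}
There is a morphism $\theta_K\cl\beta e(K)\otimes L\to L\circ K$, functorial in $K$, such that~\eqref{eq:action} is $\theta_K\circ F$ for every $F\in\DC(X)$.
\end{lemma}
\begin{proof}
The first two steps of~\eqref{eq:action} are induced by morphisms of kernels, so we only have to consider~\eqref{eq:comp}. We recall its construction from~\cite[Proposition~10.1]{G11}. Let $f\cl X^2\to X^3$ be the embedding $(z,w)\mapsto(z,w,w)$ and $g\cl X^2\to X$ the first projection. Let $f_d,f_\pi,g_d,g_\pi$ be the associated maps of cotangent bundles. After a base change, \eqref{eq:comp} is obtained by applying in turn
\begin{align*}
\mu_{X^2}K\boxtimes\mu_XF&\to\mu_{X^3}(K\boxtimes F),\\
Rf_{d!!}f_\pi^{-1}\mu_{X^3}(K\boxtimes F)&\to\mu_{X^2}f^{-1}(K\boxtimes F),\\
f^{-1}(K\boxtimes F)&\to g^!(K\circ F),\\
Rg_{\pi!!}g_d^{-1}\mu_{X^2}\,g^!(K\circ F)&\to\mu_X(K\circ F).
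\end{align*}
The third morphism is the adjunction $\id\to g^!Rg_{!!}$, which is composition with the morphism of kernels $\C_\Delta\to\C_{X\times X}[2n]$. The other three are described in~\cite[\S9]{G11}. They are made of morphisms between microlocal kernels which do not involve $F$ (Propositions~1.3.1, 1.3.3, 1.3.4 and~1.3.8 of~\cite{KSIW06}), of a restriction to a closed submanifold, and of the base change and projection formulas. In each of them $F$ is only carried along as a tensor factor.

Therefore the same four morphisms are defined when $F$ is an object on $X\times M$, for any manifold of parameters $M$, and they commute with the composition by a kernel on the side of $M$. We take $M=X$ and $F=\C_\Delta$. This gives a morphism $\mu_{X\times X}K\acirc L\to L\circ K$, functorial in $K$, whose composition with any $F\in\DC(X)$ is~\eqref{eq:comp}.
\end{proof}

For a germ $P\in H^0e(K)_p$ we denote by $\theta(P)\cl L_{(p)}\to L_{(p)}\circ K$ the morphism induced by $\theta_K$. To study it we represent $P$ by a class supported in a cone, as in~\cite{KS79}. We take $X=V$. For an open ball $W$ centered at $z_0$ we set
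$$
A_{\eps,W}=\C_{\{(z,w)\in W\times W;\ z-w\in\gamma_\eps\}},
$$
and we let $s\cl A_{\eps,W}\to\C_\Delta$ be the natural morphism. The formula for the stalks of the microlocalization along a submanifold (\cite[Theorem~4.3.2]{KS90}, and~\cite{P13} for subanalytic sheaves) reads
\begin{equation}\label{eq:stalk_e}
H^0e(K)_p\simeq\varinjlim_{\eps,W}\Hom(A_{\eps,W},K).
\end{equation}
It is functorial in $K$ and, for $K=\C_\Delta$, the class of $s$ is $1$.

\begin{lemma}\label{lem:cone}
The morphism $L_{(p)}\circ s\cl L_{(p)}\circ A_{\eps,W}\to L_{(p)}$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\Gamma=\{z-w\in\gamma_\eps\}$ and $\Delta_W=\Delta\cap(W\times W)$, so that $A_{\eps,W}=\C_{\Delta_W}\circ\C_\Gamma\circ\C_{\Delta_W}$. Since $L_{(p)}$ is supported at the point $(p,z_0)$, we have $L_{(p)}\circ\C_{\Delta_W}\simeq L_{(p)}$. Hence it is enough to prove $L_{(p)}\circ\C_{\Gamma\setminus\Delta}=0$. This is clear if $\zeta_0=0$. Otherwise, by~\eqref{eq:Lp}, it suffices that the constructible complex $d^{-1}\Lambda_{\eps'}\circ\C_{\Gamma\setminus\Delta}$ vanish for $\eps'\leq\eps$. Up to a shift, its stalk at $(z,z+x)$ is the cohomology with compact support of
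$$
\{v\in\gamma_\eps\setminus\{0\};\ x+v\in\Int\gamma_{\eps'},\ \ell(x+v)\leq\eps'^2\}.
$$
We have $\gamma_\eps\subset\gamma_{\eps'}$, and $\ell>0$ on $\gamma_\eps\setminus\{0\}$. So this set meets each ray $\R_{>0}v$ in a half-open interval or not at all. Projecting to the sphere we see that its cohomology with compact support is zero.
\end{proof}

\begin{proposition}\label{prop:mult}
(i) The morphism $\theta(1)$ is the identity of $L_{(p)}$.

(ii) For $P\in H^0e(K)_p$ and $P'\in H^0e(K')_p$, the morphism $\theta(P*P')$ is the composition
$$
L_{(p)}\xrightarrow{\theta(P')}L_{(p)}\circ K'\xrightarrow{\theta(P)\circ K'}L_{(p)}\circ K\circ K'.
$$
\end{proposition}
\begin{proof}
(i) By~\eqref{eq:Lp}, $L_{(p)}$ is a shift of $\varinjlim_\eps\C_{C_\eps}$, for bounded convex sets $C_\eps$ which meet pairwise. Since $C_\eps\cap C_{\eps'}$ is connected, $\Hom(\C_{C_\eps},\C_{C_{\eps'}})$ is spanned by the transition morphism for $\eps'\leq\eps$. Hence every endomorphism of $L_{(p)}$ is a scalar. The unit of $\E$ acts on $(\mu\O^t_X)_{(p)}$ by the scalar $\theta(1)$. This germ is non-zero, because the Dirac class at $z_0$ is a non-zero element of $H^n\tmu(\C_{\{z_0\}},\O_X)_p$. Thus $\theta(1)=1$.

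(ii) The two morphisms to be compared are functorial in the pairs $(K,P)$ and $(K',P')$. By~\eqref{eq:stalk_e} we may thus assume that $K=K'=A_{\eps,W}$ and that $P=P'$ is the class of the identity. Then $e(s)(P)=1$. By Lemma~\ref{lem:cone}, applied twice, $L_{(p)}\circ s\circ s$ is an isomorphism, so we may compare the two morphisms after composing with it. By functoriality again we are reduced to $K=K'=\C_\Delta$ and $P=P'=1$. This case follows from (i) and $1*1=1$.
\end{proof}

\section{$\E$-modules}
We first let $\shk$ act on the resolution $\shn$.

\begin{lemma}\label{lem:K_action}
There is a morphism $m_\shn\cl\shk\circ\shn\to\shn$ in $\DF(X\times Y)$ which becomes $q^!m_\O$ when we forget the filtration. The induced morphisms $m_r\cl\shk\circ\shn_r\to\shn_r$ satisfy, for $X=V$,
$$
m_r\,(\shk\circ m_r)=m_r\,(m\circ\shn_r),
\qquad
m_r\,(\eta\circ\shn_r)=\id .
$$
\end{lemma}
\begin{proof}
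We represent $\shk$ by its Dolbeault complex with tempered $\mathcal C^\infty$ coefficients. The product $k\otimes u\mapsto k(z,w)\wedge u(w,y)$ is a morphism of complexes, with values in the complex of forms on $X\times X\times Y$ with coefficients in $\Dbt$, of type $(0,\cdot)$ in $z$ and $(n,\cdot)$ in $w$. The terms of this complex are acyclic for $q_{13!!}$, and integration in $w$ maps its direct image to $\shn$. Both operations preserve the degree on $Y$, so they define $m_\shn$ in $\DF(X\times Y)$. On the forms which come from $X$ they give $m_\O$. This proves the first assertion.

Both sides of the first identity are given by the product of three forms on $X^3\times Y$, followed by the integration in the two middle variables. They agree by Fubini's theorem.

For the second identity, let $\delta_\Delta$ be the Dirac current and $b$ the Bochner--Martinelli kernel, normalized by $\bar\partial b=\delta_\Delta$. Their coefficients are distributions of $z-w$, and are tempered $\mathcal C^\infty$ functions outside $\Delta$. Inside the Dolbeault complex with coefficients in $\Dbt$ we consider the subcomplex $\shk'=\shk+\C\,b+\C\,\delta_\Delta$. The quotient $\shk'/\shk$ is the acyclic complex $\C_\Delta\xrightarrow{\id}\C_\Delta$. So $\shk'$ also represents $\shk$, and $\eta$ is the morphism of complexes $\C_\Delta\to\shk'$, $1\mapsto\delta_\Delta$. The product above extends to $\shk'$, since the product of a distribution of $z-w$ by a distribution of $(w,y)$ is a tensor product. The identity now reads $\int_w\delta_\Delta\wedge u=u$.
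\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:beta} and Lemmas~\ref{lem:theta} and~\ref{lem:K_action} we have the morphisms in $\DF(T^*X)$
\begin{equation}\label{eq:filtered_action}
\beta\E\otimes\Psi(\shn)\simeq i^!\bigl((\beta\E\otimes L)\circ\shn\bigr)
\xrightarrow{\theta_\shk}i^!(L\circ\shk\circ\shn)
\xrightarrow{m_\shn}\Psi(\shn).
\end{equation}
The $\operatorname{gr}^j$ of the source and of the target are concentrated in degree $j$. By section~\ref{sec:filtered} the composition is given by a unique morphism of complexes
\begin{equation}\label{eq:strict}
\beta\E\otimes\O^\mu_X\to\O^\mu_X .
\end{equation}
No choice enters its definition.

Let us check that~\eqref{eq:strict} makes each $\shm^j$ a $\beta\E$-module. The axioms are equalities of morphisms of sheaves, so we may take $X=V$ and check them on the germs at a point $p$. The germ $(\beta\E)_{(p)}$ is a direct sum of copies of $\wC_{\{p\}}$ indexed by a basis of $\E_p$. It is thus enough to consider the action of the elements of $\E_p$. Set $r=j+n$. Then $\shm^j_{(p)}=H^ni^!(L_{(p)}\circ\shn_r)$, and $P\in\E_p$ acts through the endomorphism
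$$
a(P)=(L_{(p)}\circ m_r)\,(\theta(P)\circ\shn_r)
$$
of $L_{(p)}\circ\shn_r$. If $P$ is the unit of $\E_p$, Proposition~\ref{prop:mult}~(i) gives $\theta(P)=L_{(p)}\circ\eta$, and $a(P)=\id$ by Lemma~\ref{lem:K_action}. For $P,P'\in\E_p$ we have
\begin{align*}
a(P)\,a(P')
&=(L_{(p)}\circ m_r)\,(L_{(p)}\circ\shk\circ m_r)\,(\theta(P)\circ\shk\circ\shn_r)\,(\theta(P')\circ\shn_r)\\
&=(L_{(p)}\circ m_r)\,(L_{(p)}\circ m\circ\shn_r)\,(\theta(P*P')\circ\shn_r)\\
&=a(PP').
\end{align*}
The first line holds because $\circ$ is a bifunctor. The second one uses Lemma~\ref{lem:K_action} and Proposition~\ref{prop:mult}~(ii), and the third one the functoriality of $\theta$. Since~\eqref{eq:strict} is a morphism of complexes, the differentials of $\O^\mu_X$ are $\beta\E$-linear.

When we forget the filtration, \eqref{eq:filtered_action} becomes $\theta_\shk\circ\O^t_X$ followed by $\mu(m_\O)$, through the isomorphism~\eqref{eq:resolution}. By Lemma~\ref{lem:theta} this is the usual action on $\mu\O^t_X$, which proves~(i). The functor $\Rhom(\pi^{-1}F,\cdot)$ sends $\DC^+(\beta\E)$ to $\DC^+(\E)$ and commutes with the forgetful functors~\cite[Chapter~5]{KS01}, so (ii) follows from~(i). Finally, Proposition~\ref{prop:concentration} says that the $\shm^j$ are acyclic for $\hom(\pi^{-1}A,\cdot)$, for every constructible sheaf $A$. This gives~(iii).
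\end{proof}

\section{Cohomology of $\mu_X\O^t_X$}
In this section we prove Theorem~\ref{thm:amplitude}. The statement is local and we take $X=V$.

\subsection{Thin classes}
We consider a closed real analytic submanifold $M\subset X$ of codimension $c\geq1$, and a closed subset $Z$ of one of two kinds: either $Z=M$, or $c=1$ and $Z$ is a closed domain with boundary $M$. Let $p\in\pi^{-1}(M)$.

\begin{definition}
A germ $u$ at $p$ of an ordinary sheaf on $T^*X$ is \emph{thin} if there exist a neighborhood $\Omega$ of $p$ and a closed, nowhere dense, subanalytic subset $T$ of $M$ such that $u$ is defined on $\Omega$ and vanishes at each point of $\Omega\cap\pi^{-1}(M\setminus T)$.
\end{definition}

\begin{lemma}\label{lem:thin}
Let $F\in\DC(X)$ and $k>j+c$. Then every element of
$$
H^k\Rhom(\pi^{-1}\C_Z,\tau_{\leq j}\mu F)_p
$$
is thin.
\end{lemma}
\begin{proof}
Let $u$ be such an element and set $\mathcal G=\tau_{\leq j}\mu F$. By~\eqref{eq:mup} we have $\mathcal G_{(p)}\simeq(\pi^{-1}G)_{(p)}$ for some $G\in\DC(X)$ concentrated in degrees $\leq j$. By~\eqref{eq:stalk}, $u$ corresponds to a morphism $\C_{Z\cap W}\to G[k]$, where $W$ is a ball centered at $\pi(p)$. By section~\ref{sec:germs} this morphism factors as
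$$
\C_{Z\cap W}\xrightarrow{f}B[k]\xrightarrow{g}G[k],
$$
with $B$ constructible and concentrated in degrees $\leq j$. By~\eqref{eq:stalk} again, $g$ defines a germ $v\in H^0\Rhom(\pi^{-1}B,\mathcal G)_p$, and $u$ is the composition of $v$ with $\pi^{-1}f$. This equality of germs holds on a neighborhood $\Omega\subset\pi^{-1}(W)$ of $p$. The germ of $f$ at a point $x$ belongs to $H^k_Z(B)_x$. So it is enough to find $T$ such that $H^k_Z(B)_x=0$ for $x\in M\setminus T$.

We choose a subanalytic triangulation of $X$ compatible with $M$, $Z$ and the cohomology sheaves of $B$. We let $T$ be the union of the simplices of $M$ of dimension $<\dim M$. Near $x\in M\setminus T$, the triangulated space $X$ is the product of an open simplex of $M$ by the cone over its link, which has dimension $c-1$. Let $B_0$ be a cohomology sheaf of $B$. Then $(R\Gamma_{X\setminus Z}B_0)_x$ is the cohomology of a sheaf on this link (on one of its two points if $Z\neq M$), so it lies in degrees $\leq c-1$. Hence $(R\Gamma_ZB_0)_x$ lies in degrees $\leq c$, and $(R\Gamma_ZB)_x$ in degrees $\leq j+c<k$.
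\end{proof}

We say that $u\in H^k\tmu(\C_Z,\O_X)_p$ \emph{comes from $\tau_{\leq j}$} if it is in the image of $H^k\Rhom(\pi^{-1}\C_Z,\tau_{\leq j}\mu\O^t_X)_p$. We note the following sufficient condition:
\begin{equation}\label{eq:factor}
\text{$u$ is induced by a morphism $\C_Z[-k]\to A[-j]$, with $A$ a sheaf.}
\end{equation}
This means that $A$ is constructible and that $u$ is the image of an element of $H^j\tmu(A,\O_X)_p$. The condition is sufficient because any morphism from $\pi^{-1}A[-j]$ to $\mu\O^t_X$, near $p$, factors through $\tau_{\leq j}\mu\O^t_X$.

\begin{corollary}\label{cor:criterion}
Assume that some $u\in H^{j+c}\tmu(\C_Z,\O_X)_p$ comes from $\tau_{\leq j}$ and is not thin. Then $H^j(\mu\O^t_X)_{(p)}\neq0$.
\end{corollary}
\begin{proof}
Otherwise $\tau_{\leq j-1}\mu\O^t_X$ and $\tau_{\leq j}\mu\O^t_X$ have the same germ at $p$. Then $u$ comes from $\tau_{\leq j-1}$, and it is thin by Lemma~\ref{lem:thin}.
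\end{proof}

\subsection{Two families of classes}
\begin{lemma}\label{lem:wedge}
Let $M$ be a real affine subspace of codimension $c$ and $p\in T^*_MX$ a non-zero covector. Then every element of $H^k\tmu(\C_M,\O_X)_p$ comes from $\tau_{\leq k-c}$.
\end{lemma}
\begin{proof}
We choose real affine coordinates such that $M=\{x_1=\cdots=x_c=0\}$ and $p=(0;dx_1+\cdots+dx_c)$. We set $U=\{x_1<0,\ldots,x_c<0\}$. For each $l\leq c$ there is a morphism $\C_{\{x_l=0\}}[-1]\to\C_{\{x_l<0\}}$ with cone $\C_{\{x_l\leq0\}}$. Their tensor product is a morphism $\C_M[-c]\to\C_U$. Its cone is an iterated extension of external products, each of which has a factor $\C_{\{x_l\leq0\}}$. The microsupport of such a product is contained in $\{\xi_l\leq0\}$ and does not contain $p$. By~\eqref{eq:tmu} we get
$$
H^{k-c}\tmu(\C_U,\O_X)_p\xrightarrow{\ \sim\ }H^k\tmu(\C_M,\O_X)_p,
$$
and we conclude by~\eqref{eq:factor}.
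\end{proof}

For the second family we fix $0\leq j\leq n-1$ and write $z=(z',z'')\in\C^{j+1}\times\C^{n-j-1}$. We set $Z=\{|z'|\leq1\}$ and $M=\{|z'|=1\}$. Above a point of $M$, $SS(\C_Z)$ is the closed half-line of inward conormals. Let $\Sigma$ be a countable subset of the unit sphere of $\C^{j+1}$, and let $\nu=\sum_{a\in\Sigma}c_a\delta_a$ be a finite measure on $\C^{j+1}$ with all $c_a>0$. The current
$$
\nu(z')\,d\bar z_1\wedge\cdots\wedge d\bar z_{j+1}
$$
is $\bar\partial$-closed and supported in $Z$. It defines a morphism $\C_Z\to\O^t_X[j+1]$. Composing with $\pi^{-1}\O^t_X\to\mu\O^t_X$ we obtain a class $u_\Sigma\in H^{j+1}(T^*X;\tmu(\C_Z,\O_X))$.

\begin{lemma}\label{lem:ball}
The germs of $u_\Sigma$ come from $\tau_{\leq j}$. They are non-zero at every point of $SS(\C_Z)$ above $\Sigma\times\C^{n-j-1}$.
\end{lemma}
\begin{proof}
We have $H^{j+1}\Rhom(\C_X,\O^t_X)=0$. Hence the morphism $\C_Z[-j-1]\to\O^t_X$ factors locally through $\C_{X\setminus Z}[-j]$, and~\eqref{eq:factor} gives the first assertion.

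Let $x=(a,z'')$ with $a\in\Sigma$. We first consider the zero covector at $x$, where the stalk of $\tmu(\C_Z,\O_X)$ is $\Rhom(\C_Z,\O^t_X)_x$. If the germ of $u_\Sigma$ vanishes there, then near $x$ our current is the $\bar\partial$ of a current supported in $Z$. Taking the coefficient of $d\bar z_1\wedge\cdots\wedge d\bar z_{j+1}$, we find distributions $g_l$ supported in $Z$ such that
$$
\nu(z')=\sum_{l=1}^{j+1}\partial g_l/\partial\bar z_l\qquad\text{near }x.
$$
We apply both sides to $\chi(z')\psi(z'')e^{th(z')}$, where $h(z')=\sum_l\bar a_lz_l-1$ and $\chi,\psi$ are test functions with small supports, such that $\chi=1$ near $a$ and $\int\psi=1$. We have $h(a)=0$, and $\operatorname{Re}h<0$ at all other points of the closed unit ball. When $t\to+\infty$ the left hand side tends to $c_a$, by dominated convergence. The right hand side is $-\sum_l\langle g_l,(\partial\chi/\partial\bar z_l)\,\psi\,e^{th}\rangle$. It tends to $0$, because $\operatorname{Re}h$ is bounded above by a negative constant near $\{|z'|\leq1\}\cap\supp d\chi$. This contradicts $c_a>0$.

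Now set $\mathcal F=\tmu(\C_Z,\O_X)$ and let $\dot\pi$ be the restriction of $\pi$ to $\Tnz X$. Since $\mathcal F$ is conic, we have Sato's triangle $R\pi_!\mathcal F\to R\pi_*\mathcal F\to R\dot\pi_*(\mathcal F|_{\Tnz X})\xrightarrow{+1}$. We take its stalk at $x$. The first term vanishes by~\eqref{eq:tmu}, because $D'\C_Z=\C_{\Int Z}$. The second one is the stalk of $\mathcal F$ at the zero covector. By the support estimate in~\eqref{eq:tmu}, the third one is the stalk of $\mathcal F$ at any non-zero inward conormal at $x$. So $u_\Sigma$ does not vanish at these points either.
\end{proof}

\subsection{Amplitude and truncations}
\begin{proof}[Proof of Theorem~\ref{thm:amplitude}]
(i) Let $p=(z_0,\zeta_0)$. We begin with the vanishing. A tempered distribution on a bounded open set extends to a distribution with compact support. Convolving with a fundamental solution, we see that $\partial/\partial\bar z_1$ is an epimorphism of $\Dbt_X$. Hence $\O^t_X$ lies in degrees $0,\ldots,n-1$. By~\eqref{eq:mup} the same holds for $(\mu\O^t_X)_{(p)}$ if $\zeta_0=0$.

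Assume $\zeta_0\neq0$. Then $\Lambda$ is in degree $-2n$. For a projection $f$ with fibers of dimension $2n$ we have $R^kf_{!!}=0$ for $k>2n$, since this holds on constructible sheaves with compact support. So $d^{-1}\Lambda\circ\O^t_X$, and with it $(\mu\O^t_X)_{(p)}$, lies in degrees $\leq n-1$. By~\eqref{eq:resolution}, $\mu\O^t_X$ lies in degrees $\geq-n$.

\smallskip

Now let $-n\leq j\leq-1$ and $\zeta_0\neq0$. We choose a complex affine subspace $M$ of complex codimension $-j$ such that $p\in T^*_MX$. Thus $c=-2j$. The delta function of $M$ is a section $u$ of $H^{-j}\tmu(\C_M,\O_X)$. It is non-zero at every point of $T^*_MX$, since this is true of its image in the sheaf of holomorphic microfunctions $\mathcal C^\R_{M|X}$ of~\cite{SKK73}. A neighborhood of $p$ in $T^*_MX$ projects onto a neighborhood of $z_0$ in $M$, so $u$ is not thin at $p$. By Lemma~\ref{lem:wedge} it comes from $\tau_{\leq j}$. Corollary~\ref{cor:criterion} gives $H^j(\mu\O^t_X)_{(p)}\neq0$.

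Finally let $0\leq j\leq n-1$, with $\zeta_0$ arbitrary. After a complex affine change of coordinates we have $z_0=(1,0,\ldots,0)$, and $\zeta_0$ is $0$ or $-dz_1$. Then $p\in SS(\C_Z)$, for $Z=\{|z'|\leq1\}$ as above. We take $\Sigma$ dense in the sphere. By Lemma~\ref{lem:ball}, the germ of $u_\Sigma$ at $p$ comes from $\tau_{\leq j}$ and is not thin. We conclude by Corollary~\ref{cor:criterion}, with $c=1$.

\medskip

(ii) Assume that $\iota\cl\tau_{\leq j}\mu\O^t_X\to\mu\O^t_X$ has a left inverse $\rho$ near $p\in\Tnz X$. We choose coordinates as above and let $Z$ be the closed unit ball of $\C^n$, with boundary $M$. In a real analytic chart of $M$ centered at $z_0$ we set $\Sigma=I^{2n-1}$, where $I=\{1/k;\ k\geq k_0\}$ for a large integer $k_0$. We consider the class $u_\Sigma$, which has degree $n$.

Let $a\in\Sigma$ and let $p_a$ be the inward unit conormal at $a$. Since $a$ is isolated in $\Sigma$, the measure $\nu$ equals $c_a\delta_a$ near $a$. So the germ of $u_\Sigma$ at $p_a$ is the image, through $\C_Z\to\C_{\{a\}}$, of an element of $H^n\tmu(\C_{\{a\}},\O_X)_{p_a}$. By Lemma~\ref{lem:wedge}, applied to the point $a$, it comes from $\tau_{\leq-n}$, hence from $\tau_{\leq j}$. For $a$ close to $z_0$ it follows that $\iota\rho(u_\Sigma)=u_\Sigma$ at $p_a$. By Lemma~\ref{lem:ball}, $\rho(u_\Sigma)$ does not vanish at $p_a$.

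On the other hand $n>j+1$, so $\rho(u_\Sigma)$ is thin at $p$ by Lemma~\ref{lem:thin}. We deduce that some bounded subanalytic set $T\subset\R^{2n-1}$ of dimension $<2n-1$ contains $I'^{\,2n-1}$, for an infinite set $I'\subset I$. This is impossible: a bounded subanalytic set $T\subset\R^l$ which contains $I'^{\,l}$ has dimension $l$. Indeed, the set of points of $\R^{l-1}$ over which the fiber of $T$ has dimension $1$ is subanalytic and contains $I'^{\,l-1}$, so it has dimension $l-1$ by induction.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}~(iii), $\tmu(A,\O_X)$ lies in degrees $-n,\ldots,n$ for every constructible sheaf $A$. Both bounds are reached at any $p\in\Tnz X$. Degree $n$ occurs for $A=\C_{\{\pi(p)\}}$, and degree $-n$ for the orthant $U$ in the proof of Lemma~\ref{lem:wedge}, with $M=\{\pi(p)\}$. Hence no complex with fewer than $2n+1$ consecutive terms has property~(iii).
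\end{remark}

\end{document}
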